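\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}\nolimits}
\newcommand{\Res}{\mathop{\mathrm{Res}}\nolimits}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Hyperelliptic $a$-number strata from symplectic bundles}
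\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the moduli space of smooth hyperelliptic curves of genus $g$ in odd characteristic $p=2n+1$. We show that for $g\ge 16p^4r$ the curves of $a$-number at least $r$ form an irreducible locus. Its codimension is $\binom{r+1}{2}$ for $r\le n$ and $(n+1)r-\binom{n+1}{2}$ for $r\ge n$. This is a special case of a theorem on a finer stratification, by the splitting type of a symplectic bundle of rank $p-1$ on the projective line. We also show that in characteristic $5$ every non-empty stratum has the predicted codimension, whatever the genus.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares two invariants of a hyperelliptic curve $C$ over an algebraically closed field $k$ of characteristic $p=2n+1$. One of them is the $a$-number, which is the dimension of the space of exact holomorphic differentials on $C$. It depends only on the Jacobian, and the principally polarized abelian varieties of $a$-number at least $r$ form a locus of codimension $\binom{r+1}{2}$ in their moduli space~\cite{Oo}. It is a long-standing problem to describe how such loci meet the moduli space $\cH_g$ of smooth hyperelliptic curves of genus $g$ (see~\cite{GP,Pr2}). The dimensions of the $p$-rank strata of $\cH_g$ were found by Glass and Pries~\cite{GP}, and their boundary and monodromy were studied by Achter and Pries~\cite{AP}. Less is known about the $a$-number. There are upper bounds in terms of $g$ and $p$~\cite{Ek,El}, and there are families of curves with small prescribed $a$-number~\cite{GP,Pr}. The experiments of Cais, Ellenberg and Zureick-Brown~\cite{CEZB} indicated that hyperelliptic curves over finite fields do not follow their model of random $p$-divisible groups. Garton, Thunder and Weir~\cite{GTW} confirmed this for $p=3$, where the Cartier operator depends linearly on the equation of the curve. They found the distribution of the $a$-number by working over the field $k(x^3)$, and obtained the codimension $2r-1$. For $p\ge5$ and general $r$ neither the dimension of the locus nor the number of its components seems to have been known.

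The second invariant is a vector bundle on $\PP^1$. The sheaf of locally exact differentials on $C$ carries an alternating form found by Raynaud~\cite{Ra}. The part of its direct image on $\PP^1$ which is odd under the hyperelliptic involution is, after a twist, a symplectic bundle of rank $2n$. Its splitting type is a partition $\lambda$ with at most $n$ parts, and the $a$-number equals $|\lambda|$. The idea of refining a degeneracy locus by the splitting type of a direct image comes from the Brill--Noether theory of curves of fixed gonality~\cite{CPJ,La,LLV}.

We show that in large genus the splitting type stratifies $\cH_g$ in the same way as it stratifies the stack of symplectic bundles. Let $c(\lambda)$ be the codimension of the type $\lambda$ in this stack. We prove that for $g\ge 24p^3c(\lambda)$ the curves of type $\lambda$ form an irreducible locus of codimension $c(\lambda)$ (Theorem~\ref{main}). It follows that for $g\ge 16p^4r$ the locus of $a$-number at least $r$ is irreducible of codimension
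\begin{equation}\label{cr}
c_r=\begin{cases}\binom{r+1}{2},& r\le n,\\[3pt] (n+1)r-\binom{n+1}{2},& r\ge n\end{cases}
\end{equation}
(Corollary~\ref{anumber}). Thus in every odd characteristic the codimension eventually grows linearly in $r$, and it is smaller than the one for abelian varieties as soon as $r\ge n+2$.

We begin with the symplectic bundle of a curve and its degenerations. Next we study the modifications of such a bundle obtained by allowing double poles at many points, and we prove the analogue of the main theorem for them (Proposition~\ref{cube}). These modifications arise from curves whose branch points collide in quadruples close to a supersingular one (Lemma~\ref{tacnode}), and this gives the main theorem.

The last section deals with $p=3$ and $p=5$, where the codimension formula needs no assumption on the genus. For $p\ge7$ we make no claim outside the range given above.

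\section{Exact forms and symplectic bundles}

Let $F\colon\PP^1\to\PP^1$ be the $k$-morphism $X=x^p$. We denote a point and its image under $F$ by the same letter. The Cartier operator $\cC\colon F_*\Omega\to\Omega$ is given in any local coordinate $u$ by
$$
\cC\Big(\sum_j f_ju^{j-1}du\Big)=\sum_j f_{pj}U^{j-1}dU,\qquad U=u^p .
$$
It is linear over the functions of $X$, and its kernel consists of the locally exact forms. The same formula defines it over any base.

Let $P$ be a non-zero binary form of even degree $d$, and let $L=\cO(d/2-2)$. We identify a local section $A$ of $L$ with the form
$$
\omega=\frac{A\,dx}{\sqrt P}=\frac{AP^n\,dx}{(\sqrt P)^p}.
$$
This form is exact if and only if $A$ lies in the kernel $B_P$ of the map
$$
\cC_P\colon F_*L\to L,\qquad A\mapsto \cC(AP^ndx)/dX .
$$
The sheaf $B_P$ is a vector bundle of rank $2n$. If $P$ is squarefree of degree $2g+2$ then $h^0(B_P)$ is the $a$-number of the curve $y^2=P$. Following~\cite{Ra} we define on the generic fibre of $B_P$ the alternating form
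\begin{equation}\label{pairing}
\langle df,dh\rangle=\cC(f\,dh).
\end{equation}
Here the primitives are chosen odd in $\sqrt P$, so that $f\,dh$ is a form on $\PP^1$.

\begin{lemma}\label{perfect}
The form~\eqref{pairing} is a perfect pairing $B_P\times B_P\to\Omega$ away from the multiple roots of $P$. The same holds for families of binary forms.
\end{lemma}

\begin{proof}
Near a point where $P\ne0$ the forms $u^{j-1}du$, $1\le j\le p-1$, are \'etale locally a basis of $B_P$. The pairing of the $j$-th and the $j'$-th of them is $dU/j$ if $j+j'=p$ and zero otherwise. Near a simple root we take $u=P$. Then the forms $u^{j-1/2}du$ with $0\le j\le p-1$, $j\ne n$, are a basis. Their pairing is $dU/(j+\frac12)$ if $j+j'=p-1$ and zero otherwise.
\end{proof}

We call a bundle $E$ of rank $2n$ on $\PP^1$ \emph{symplectic} if it has a perfect alternating pairing with values in $\Omega$. By passing to $E(1)$ we identify the stack $\Bun$ of such bundles with the smooth stack of principal $Sp_{2n}$-bundles. Its cotangent space at $E$ is $H^0(\Sym^2E)$. We say that $E$ has \emph{type} $\lambda=(\lambda_1\ge\ldots\ge\lambda_n\ge0)$ if
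$$
E(1)\cong\bigoplus_{i=1}^n\big(\cO(\lambda_i)\oplus\cO(-\lambda_i)\big).
$$
Then $h^0(E)=|\lambda|=\sum\lambda_i$. The bundles of type $\lambda$ form a single point of $\Bun$, which is a smooth locally closed substack of codimension
\begin{equation}\label{clambda}
c(\lambda)=h^0(\Sym^2E)=\sum_{i\le j}(\lambda_i+\lambda_j-1)_++\sum_{i<j}(\lambda_i-\lambda_j-1)_+,
\end{equation}
where $t_+=\max(t,0)$. Note that $c(\lambda)\ge|\lambda|$. We denote the closure of this point by $\cS_\lambda$. Since $\Bun$ is smooth, every component of the preimage of $\cS_\lambda$ in a smooth variety has codimension at most $c(\lambda)$. We write $\kappa\ge\lambda$ if $\kappa_1+\ldots+\kappa_j\ge\lambda_1+\ldots+\lambda_j$ for all $j$.

\begin{lemma}\label{unibranch}
The substack $\cS_\lambda$ consists of the bundles of types $\kappa\ge\lambda$, and it is geometrically unibranch.
\end{lemma}

\begin{proof}
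We use standard facts about the affine Grassmannian $\Gr$ of $G=Sp_{2n}$, including the normality of its Schubert varieties in every characteristic~\cite{Fa}. The preimage of the type $\lambda$ under $\Gr\to\Bun$ is the orbit $\Gr_\lambda=G(k[X^{-1}])X^\lambda$. The restriction of this map to the orbit $\Gr^\kappa=G(k[[X]])X^\kappa$ is smooth, because $k[[X]]+k[X^{-1}]=k((X))$.

The intersection $\overline{\Gr^\kappa}\cap\Gr_\lambda$ is non-empty exactly when $\kappa\ge\lambda$. In this case it is swept out under $G$ by the transversal slice to $\Gr^\lambda$ in $\overline{\Gr^\kappa}$ at the point $X^\lambda$. The slice is normal and loop rotation contracts it to a point. So the slice is irreducible, and therefore so is the intersection.

The point $X^\kappa$ has an open neighbourhood in $\Gr^\kappa$ which is an affine space. It is contracted to $X^\kappa$ by a one-parameter subgroup, composed of loop rotations and elements of the maximal torus, which preserves $\Gr_\lambda$. By smoothness the preimage of $\cS_\lambda$ in this neighbourhood is the closure of its intersection with $\Gr_\lambda$. Thus for $\kappa\ge\lambda$ it is an irreducible weighted cone with vertex $X^\kappa$, and such a cone is unibranch at the vertex.
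\end{proof}

We will need to let the roots of $P$ collide.

\begin{lemma}\label{extension}
Let $P$ be a family of non-zero binary forms over a normal irreducible variety $T$, whose general member is squarefree. If the kernel of $\cC_P$ on $\PP^1\times T$ is locally free then~\eqref{pairing} is a perfect pairing on it.
\end{lemma}

\begin{proof}
By Lemma~\ref{perfect} the pairing is regular and perfect outside a subset of codimension at least two in the normal variety $\PP^1\times T$.
\end{proof}

When the forms are given up to a scalar we normalize them locally on $T$. This affects neither the types nor the smoothness of the resulting maps to $\Bun$.

For squarefree $P$ the map $\cC_P$ is surjective. So $P\mapsto B_P$ is a morphism from an open subset of the space $\PP^d$ of binary forms to a Quot scheme of $F_*L$. Let $\wt\PP^d$ be the normalization of the closure of its graph. It is proper and birational over $\PP^d$. The universal subsheaf on $\PP^1\times\wt\PP^d$ is locally free. The universal quotient is flat over $\wt\PP^d$ and is a line bundle on the generic fibre, so it has no torsion. Hence the universal subsheaf is the kernel of $\cC_P$, and Lemma~\ref{extension} applies to it.

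\begin{definition}
A \emph{limit pair} $(P,E)$ of degree $d$ consists of the binary form $P$ and the symplectic bundle $E\subset B_P$ given by a point of $\wt\PP^d$.
\end{definition}

Note that $E=B_P$ away from the roots of $P$.

Finally we describe the symmetric tensors. A section $\xi$ of $\Sym^2(F_*L)$ is the same as a symmetric section $\xi(x,x')$ of $L\boxtimes L$ on the subscheme $(x-x')^p=0$ of $\PP^1\times\PP^1$.

\begin{lemma}\label{leading}
Let $P$ be any non-zero form of even degree $d$ and let $0\ne\xi\in H^0(\Sym^2B_P)$. Then
$$
\xi\equiv W(x)(x-x')^{2l-2}\mod (x-x')^{2l-1},
$$
where $1\le l\le n$ and $W$ is a non-zero section of $L^2\otimes\Omega^{2l-2}=\cO(d-4l)$.
\end{lemma}

\begin{proof}
By symmetry the order of $\xi$ along the diagonal is even. It cannot be $p-1$, because $1\otimes\cC_P$ annihilates $\xi$ and sends $W(x)(x-x')^{p-1}$ to $WP^n$.
\end{proof}

\section{Modifications}

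Let $(P,E)$ be a limit pair, and let $z_i$, $i\in I$, be distinct points of the affine line with $P(z_i)\ne0$. At $z_i$ we fix a branch of $\sqrt P$ and put $u=x-z_i$. The completion of $E$ at this point consists of all the regular exact forms. For $\mu\in(\PP^1)^I$ let $E_\mu$ be the bundle which agrees with $E$ away from the points $z_i$, and whose sections at $z_i$ are the exact forms
\begin{equation}\label{modif}
\omega=(\omega_{-2}u^{-2}+\omega_0+\omega_1u+\ldots)\,du\quad\mbox{with}\quad\omega_0=\mu_i\omega_{-2}.
\end{equation}
For $\mu_i=\infty$ the condition means $\omega_{-2}=0$. These bundles form a family over $(\PP^1)^I$, and $E_\mu\subset B_{\wh P}$ where $\wh P=P\prod_{i\in I}(x-z_i)^4$. We define a linear form $\theta_i$ on the fibre of $E_\mu$ at $z_i$ by $\theta_i(\omega)=\omega_{-2}$ if $\mu_i\neq\infty$ and $\theta_i(\omega)=\omega_0$ if $\mu_i=\infty$. We write $\theta_i^2=\theta_i\otimes\theta_i$.

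\begin{lemma}\label{KS}
The bundles $E_\mu$ are symplectic. The derivative of the map $\phi\colon(\PP^1)^I\to\Bun$, $\mu\mapsto E_\mu$, along the $i$-th factor is a non-zero multiple of the linear form $\theta_i^2$ on $H^0(\Sym^2E_\mu)$.
\end{lemma}

\begin{proof}
Let $w=du$ or $w=u^{-2}du$. Consider the operator
$$
N_w\omega=U\,\frac{\langle w,\omega\rangle}{dU}\,w
$$
on the exact forms on the punctured disc at $z_i$. Then $1+tN_w$ is a symplectic transvection. For $w=du$ it replaces $\mu_i$ by $\mu_i+t$, and for $w=u^{-2}du$ it replaces $\mu_i^{-1}$ by $\mu_i^{-1}-t$. This proves the first claim. It also shows that the derivative of $\phi$ is the class of the polar part of $N_w$, where we take $w=du$ if $\mu_i\neq\infty$ and $w=u^{-2}du$ otherwise. The Serre pairing of this class with a section $\xi$, written locally as $\sum\omega\otimes\omega'$, is a non-zero multiple of
$$
\Res_{U=0}\sum\frac{\langle w,\omega\rangle}{dU}\,\frac{\langle w,\omega'\rangle}{dU}\,U\,dU=\sum\theta_i(\omega)\theta_i(\omega').\qedhere
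$$
\end{proof}

To make the forms $\theta_i^2$ span we will arrange the points $z_i$ in small clusters. The values $\mu_i$ inside a cluster come from the next statement.

\begin{lemma}\label{matrix}
Let $b_1,\ldots,b_m$ be distinct elements of a field of characteristic $p$, where $1\le m\le n$. Put $\Pi(x)=\prod_j(x-b_j)$ and $v_j=1/\Pi'(b_j)$. There is an invertible symmetric matrix $D$ with the off-diagonal entries $D_{jj'}=-(b_j-b_{j'})^{-2}$ such that $Dv=(1,0,\ldots,0)^t$.
\end{lemma}

\begin{proof}
Let $D^0$ be the matrix with these off-diagonal entries which satisfies $D^0v=0$. We claim that $v$ spans its kernel. For a vector $w$ put $f_w=\sum_j w_j/(x-b_j)=h/\Pi$, where $\deg h<m$. Then $f_v=1/\Pi$. The equality $D^0w=0$ says that for every $j$ the coefficient of $x-b_j$ in the Laurent expansion of $f_w$ at $b_j$ is $-D^0_{jj}w_j$. It implies that the form $f_w\,df_v=\frac12h\,d(\Pi^{-2})$ has no residues. Hence $h'dx/\Pi^2$ has no residues, and it equals $d(q/\Pi)$ with $\deg q<m$. If $q\neq0$ then $h'=q'\Pi-q\Pi'$ has degree $\deg q+m-1$, since $m<p$. This is impossible as $\deg h'\le m-2$. So $h$ is constant, which proves the claim.

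Now let $D$ be obtained by adding $1/v_1$ to the entry $D^0_{11}$. If $Dw=0$ then $w_1=v^tDw=0$. So $D^0w=0$, and $w=0$ by the claim.
\end{proof}

For the rest of this section we fix a type $\lambda\neq0$, put $c=c(\lambda)$, and fix an integer $N\ge(12p^3-1)c$. We assume that $k$ is the algebraic closure of $k_0((s))$, where $k_0$ is algebraically closed.

We divide the indices $1,\ldots,N$ into groups. For each $m=1,\ldots,n$ we take $94pc$ groups of size $m$, called \emph{clusters}. They use $\frac{47}{4}p(p^2-1)c\le N$ indices. Each remaining index forms a group by itself. We give the groups distinct centres $\zeta\in k_0$, and we define points $z_i$ and values $\mu_i^0$ as follows. For a cluster of size $m$ with centre $\zeta$ we choose $b_j$ and $D$ over $k_0$ as in Lemma~\ref{matrix}, and we assign to its $j$-th index
\begin{equation}\label{cluster}
z=\zeta+sb_j,\qquad \mu^0=s^{-2}D_{jj}.
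\end{equation}
To a remaining index we assign $z=\zeta$ and $\mu^0=\infty$.

We consider a subset $I\subset\{1,\ldots,N\}$ and a limit pair $(P,E)$ of degree $d$ such that
\begin{equation}\label{admissible}
|I|\ge N-8c,\qquad d\le36c,\qquad P(z_i)\ne0\ \mbox{ for all } i\in I .
\end{equation}

\begin{lemma}\label{key}
Assume~\eqref{admissible}. Let $S\subset I$ have at most $3c$ elements, let $\mu\in(\PP^1)^I$, and let $\xi\in H^0(\Sym^2E_\mu)$. If $\mu_i=\mu_i^0$ and $\theta_i^2(\xi)=0$ for all $i\in I\setminus S$ then $\xi=0$.
\end{lemma}

\begin{proof}
Suppose that $\xi\neq0$. All the data are defined over a finite extension $K$ of $k_0((s))$. Let $O$ be its valuation ring, and denote reduction to $k_0$ by a bar. We scale $P$ so that it is integral and $\bar P\ne0$. Let $Q$ be the reduction of $\wh P$, and let $L$ be the line bundle attached to the degree $d+4|I|$ of $\wh P$.

Let $\mathcal G$ be the sheaf of those sections of $F_*L$ on $\PP^1_O$ which belong to $E_\mu$ over $K$. The quotient $F_*L/\mathcal G$ is flat over $O$. Therefore $\mathcal G$ is locally free and its special fibre is a subsheaf of $B_Q$. We scale $\xi$ so that it is a section of $\Sym^2\mathcal G$ with $\bar\xi\ne0$. Let $l$ and $W$ be given by Lemma~\ref{leading} for $\bar\xi$. Then $W$ has fewer than $4|I|+36c$ zeros.

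Call a group with centre $\zeta$ \emph{good} if it is contained in $I\setminus S$ and $\bar P(\zeta)\neq0$. At most $8c+3c+36c=47c$ groups are not good.

Consider a good cluster of size $m$, and put $u=x-\zeta$. The polynomial $\wh P$ is the product of $\prod_j(u-sb_j)^4$ and the square of a unit of $O[[u]]$. By Weierstrass division, and since exact forms have no residues, a local section of $\mathcal G$ at $\zeta$ has the form
$$
\omega=\Big(h(u)+\sum_{j=1}^m\frac{w_j}{(u-sb_j)^2}\Big)du,\qquad h=\sum_{i\ge0} h_iu^i\in O[[u]],\quad w_j\in K .
$$
By~\eqref{cluster} the conditions~\eqref{modif} read
$$
(Dw)_j=s^2h(sb_j),\qquad 1\le j\le m .
$$
Since $D$ is invertible over $k_0$ we get $w_j\in s^2O$. Thus $\bar\omega=\bar h\,du$ is regular at $\zeta$. Multiplying the conditions by $v_j$ and adding them we also get
\begin{equation}\label{divdiff}
w_1=s^2\sum_{j=1}^m\frac{h(sb_j)}{\Pi'(b_j)}\in s^{m+1}(h_{m-1}+sO).
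\end{equation}

The regularity of $\bar\omega$ shows that
$$
\Xi(u,u')=\frac{\bar\xi(x,x')}{\sqrt{Q(x)}\sqrt{Q(x')}}
$$
belongs to $k_0[[u,u']]/(u-u')^p$. Its leading coefficient along the diagonal is $W/Q$, so $W$ vanishes at $\zeta$ to order at least $4m$. The same is true, with $m=1$, for a good group which is not a cluster.

Now let the good cluster have size $m=l$. The form $\theta_i$ of its first index is $w_1$. So the equality $\theta_i^2(\xi)=0$ and the formula~\eqref{divdiff} show that the coefficient of $(uu')^{l-1}$ in $\Xi$ is zero. This coefficient is well defined because $2l-2<p$, and it equals
$$
(-1)^{l-1}\binom{2l-2}{l-1}\,\frac WQ(\zeta).
$$
The binomial coefficient is prime to $p$, so $W$ vanishes at $\zeta$ to order at least $4l+1$.

The good groups contain at least $|I|-47cn$ indices, and there are at least $94pc-47c$ good clusters of size $l$. Hence the number of zeros of $W$ is at least
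$$
4(|I|-47cn)+94pc-47c=4|I|+47c,
$$
which is a contradiction.
\end{proof}

We can now describe the preimage of $\cS_\lambda$ in the space of modifications.

\begin{proposition}\label{cube}
Assume~\eqref{admissible}. Then $\phi^{-1}(\cS_\lambda)\subset(\PP^1)^I$ is non-empty and irreducible of codimension $c$. At its general point all the $\mu_i$ are finite, the type is $\lambda$, and $\phi$ is smooth.
\end{proposition}

\begin{proof}
Let $E^+\supset E$ be the bundle obtained by dropping the conditions $\omega_0=\mu_i\omega_{-2}$ from~\eqref{modif}. Then $\chi(E^+(1-c))=|I|-2n(c-1)>0$. A non-zero section of $E^+(1-c)$ is a section of $E_\mu(1-c)$ for some $\mu$. The type $\kappa$ of this $E_\mu$ has $\kappa_1\ge c\ge|\lambda|$, so $\kappa\ge\lambda$. Thus $\phi^{-1}(\cS_\lambda)$ is non-empty.

For $J\subset I$ let $\pi_J\colon(\PP^1)^I\to(\PP^1)^J$ be the projection, and let $H_J$ be the class of its fibre in the Chow ring. The class of a subvariety of codimension $j$ is a non-zero combination of the $H_J$, $|J|=j$, with non-negative coefficients. If $H_J$ occurs then the subvariety meets every subset of the form $(\PP^1)^J\times\{\mathrm{point}\}$.

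For $|J|\le c$ let $\Sigma_J$ be the closed set where the map $(\phi,\pi_J)$ to $\Bun\times(\PP^1)^J$ is not smooth. We claim that it has codimension greater than $2c$. Otherwise there are a set $J'$ with $|J'|\le2c$ and a point $\mu\in\Sigma_J$ with $\mu_i=\mu_i^0$ for $i\notin J'$. By Lemma~\ref{KS} there is a section $\xi\neq0$ with $\theta_i^2(\xi)=0$ for all $i\notin J$. This contradicts Lemma~\ref{key} for $S=J\cup J'$.

A component $Z$ of $\phi^{-1}(\cS_\lambda)$ has codimension at most $c$, so its general point lies in none of the sets $\Sigma_J$. It follows that $Z$ has codimension $c$, that its general point has type $\lambda$, and that $\pi_J(Z)=(\PP^1)^J$ whenever $|J|\le c$. In particular no $\mu_i$ is identically infinite on $Z$.

Let $Z_1$ and $Z_2$ be two components, and let $H_J$ occur in $[Z_1]$. Since $\pi_J$ is surjective on $Z_2$ we have $[Z_2]H_J\neq0$, and so $[Z_1][Z_2]\neq0$. Thus $Z_1\cap Z_2$ is non-empty. It has codimension at most $2c$, so it contains a point where $\phi$ is smooth. By Lemma~\ref{unibranch} the variety $\phi^{-1}(\cS_\lambda)$ is unibranch at this point. Hence $Z_1=Z_2$.
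\end{proof}

\section{Strata of the hyperelliptic locus}

In this section we obtain the bundles $E_\mu$ as limits of the bundles of smooth curves. Let $\rho_j(\alpha)$ be the coefficient of $t^j$ in $(1+\alpha t+t^2)^n$. The polynomial $\rho_n$ has degree $n$, and it is the Hasse invariant of the curve $y^2=u^4+\alpha u^2+1$. We fix a root $\alpha_0$ of $\rho_n$. The following facts are classical (cf.~\cite{Ig}).

\begin{lemma}\label{igusa}
We have $\alpha_0\neq\pm2$, $\rho_{n-1}(\alpha_0)\neq0$ and $\rho_n'(\alpha_0)\neq0$.
\end{lemma}

\begin{proof}
The values $\rho_n(\pm2)$ are equal to $\binom{2n}{n}$ up to sign, so they are non-zero. The coefficients $\sigma_j$ of $(1+\alpha t+t^2)^m$ satisfy
$$
j\sigma_j=(m-j+1)\alpha\sigma_{j-1}+(2m-j+2)\sigma_{j-2}.
$$
For $m\le n$ and $2\le j\le m$ the last factor is prime to $p$. Since $\sigma_0=1$, the coefficients $\sigma_m$ and $\sigma_{m-1}$ cannot both vanish. The case $m=n$ gives the second claim. The case $m=n-1$ gives the third one, as then $\rho_n'=n\sigma_{n-1}$ and $\rho_n=\alpha\sigma_{n-1}+2\sigma_{n-2}$.
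\end{proof}

Consider the quartic
\begin{equation}\label{quartic}
R(u)=u^4+\alpha\epsilon u^2+\epsilon^2,\qquad \alpha=\alpha_0-\frac{\rho_{n-1}(\alpha_0)}{\rho_n'(\alpha_0)}\,\epsilon\mu,
\end{equation}
which depends on two parameters $\epsilon$ and $\mu$.

\begin{lemma}\label{tacnode}
The kernel of the map $A\mapsto\cC(AR^ndu)$ on $k[\epsilon,\mu,u]$ is locally free over $k[\epsilon,\mu,U]$ near $\epsilon=0$. Its restriction to $\epsilon=0$ is identified by $A\mapsto A\,du/u^2$ with the module of the exact forms~\eqref{modif} with $\mu_i=\mu$.
\end{lemma}

\begin{proof}
Put $\gamma_j=\cC(u^jR^ndu)/dU$ for $0\le j\le p-1$. From the expansion $R^n=\sum_j\rho_j\epsilon^{2n-j}u^{2j}$ we find
$$
\gamma_{2i}=\rho_{n-i}\,\epsilon^{n+i},\qquad \gamma_{2i+1}=\rho_{2n-i}\,\epsilon^i\,U .
$$
By Lemma~\ref{igusa} the ratios $\gamma_j/\gamma_1$ for odd $j$ and $\gamma_j/\gamma_2$ for even $j$ are regular near $\epsilon=0$. At $\epsilon=0$ they vanish for $j\ge3$, while $\gamma_0/\gamma_2=-\mu$. The elements $\gamma_1=U$ and $\gamma_2$ form a regular sequence. So the kernel has the basis
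$$
\gamma_1u^2-\gamma_2u,\qquad u^j-\frac{\gamma_j}{\gamma_1}u\ \ (j\neq1\mbox{ odd}),\qquad u^j-\frac{\gamma_j}{\gamma_2}u^2\ \ (j\neq2\mbox{ even}).
$$
At $\epsilon=0$ this basis becomes $u^{p+2}$, $1+\mu u^2$ and $u^j$, $3\le j\le p-1$, as required.
\end{proof}

Let $\cU\subset\PP^{2g+2}$ be the set of squarefree binary forms. The type of the curve $y^2=P$ is by definition the type of $B_P$. Let $\cH_g^{\ge\lambda}\subset\cH_g$ be the closed locus of the curves of types $\kappa\ge\lambda$. We come to the main result.

\begin{theorem}\label{main}
Let $\lambda\neq0$ be a partition with at most $n$ parts, and let $g\ge24p^3c(\lambda)$. Then $\cH_g^{\ge\lambda}$ is non-empty and irreducible of codimension $c(\lambda)$ in $\cH_g$. Its general point has type $\lambda$.
\end{theorem}

\begin{proof}
It is enough to prove the same statements for the preimage $Y$ of $\cS_\lambda$ in $\cU$. They are not affected by an extension of the algebraically closed ground field, so we may take $k$ as in the previous section. Put $c=c(\lambda)$ and write $2g+2=4N+e$ with $c\le e\le c+3$. Then $e\le4c$ and $N\ge(12p^3-1)c$. Let $z_1,\ldots,z_N$ be the points chosen in the previous section.

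\smallskip
\emph{Step 1. A family of bundles.} Let $I\subset\{1,\ldots,N\}$ satisfy $|I|\ge N-2e$, and put $d=2g+2-4|I|$. Then $|I|\ge N-8c$ and $d\le9e\le36c$. To a point $(z,\eta,\epsilon,\mu)\in\A^4$ we assign the binary quartic
$$
\ell^4+\alpha\epsilon\,\ell^2\ell_1^2+\epsilon^2\ell_1^4,\qquad \ell=x-z,\quad \ell_1=1-\eta(x-z),
$$
with $\alpha$ as in~\eqref{quartic}. Multiplication of forms gives the maps
$$
T=\wt\PP^d\times(\A^4)^I\longrightarrow T'=\PP^d\times(\A^4)^I\stackrel{\pi}{\longrightarrow}\PP^{2g+2}.
$$
Let $V\subset\wt\PP^d$ be the open set of the limit pairs $(P,E)$ with $P(z_i)\neq0$ for all $i\in I$. Let $T_0\cong V\times\A^I$ be the subset of $T$ where the first coordinate lies in $V$ and the $i$-th quartic has the parameters $(z_i,0,0,\mu_i)$. It is locally defined by $3|I|$ equations.

Consider the kernel $\mathcal B$ of the Cartier map of the product form on $\PP^1\times T$. If a binary form is multiplied locally by a unit $f$ then the kernel is multiplied by $f^{-n}$. So near $\PP^1\times T_0$ the sheaf $\mathcal B$ is locally isomorphic to the universal subsheaf over $\wt\PP^d$ away from the points $z_i$. At $z_i$ it is locally isomorphic to the module of Lemma~\ref{tacnode} in the coordinate $u=\ell/\ell_1$. Hence $\mathcal B$ is locally free over a neighbourhood $T^\circ$ of $T_0$, and its restriction to the point $((P,E),\mu)\in T_0$ is $E_\mu$. By Lemma~\ref{extension} it is a family of symplectic bundles. Let $\mathcal Y\subset T^\circ$ be the preimage of $\cS_\lambda$.

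\smallskip
\emph{Step 2. Exactly one closed irreducible subset of $\mathcal Y$ which has codimension at most $c$ in $T^\circ$ meets $T_0$.} By Proposition~\ref{cube} every fibre of $\mathcal Y\cap T_0\to V$ is irreducible of codimension $c$ in $\A^I$. Therefore $\mathcal Y\cap T_0$ has exactly one component $\mathcal Y_0$ of codimension $c$ in $T_0$, and any other component has larger codimension. A subset as in the claim meets $T_0$ in codimension at most $c$, so it contains $\mathcal Y_0$.

Let $t_0$ be a general point of $\mathcal Y_0$. The variety $T$ is smooth at $t_0$ and the type at $t_0$ is $\lambda$. By Proposition~\ref{cube} the derivatives along the $\mu_i$ already span the tangent space of $\Bun$. So $\mathcal Y$ is smooth of codimension $c$ at $t_0$, and its component $\mathcal Y_1$ through $t_0$ is the required unique subset.

Moreover, $\mathcal Y_1$ is smooth at $t_0$ over the space of all the coordinates other than the $\mu_i$. So at its general point the factor of degree $d$ is squarefree and all the $\epsilon_i$ are non-zero. Near $t_0$ the factors are pairwise coprime and $\alpha\neq\pm2$, so the product form is squarefree there. This shows that $Y$ is non-empty.

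\smallskip
\emph{Step 3. Every component of $Y$ arises from $\mathcal Y_1$.} Let $Z_1$ and $Z_2$ be the closures in $\PP^{2g+2}$ of two components of $Y$, not necessarily distinct. They have codimension at most $c$. Let $K$ be the algebraic closure of $k((t))$, and let $R_i$ be the quartic over $K$ with the parameters $(z_i,0,t,0)$, $1\le i\le N$. It is squarefree by Lemma~\ref{igusa}. The multiples of $R_1\cdots R_N$ form a linear subspace of $\PP^{2g+2}_K$ of dimension $e\ge c$. Hence for $j=1,2$ there is a form $P_j$ of degree $e$ with
$$
P_jR_1\cdots R_N\in Z_j(K).
$$
Let $\bar P_j\in\PP^e(k)$ be the specialization of $P_j$ at $t=0$. We apply the first two steps to the set $I$ of the indices $i$ with $\bar P_1(z_i)\bar P_2(z_i)\neq0$. It has at least $N-2e$ elements.

Let $T''\subset T'$ be the open set where all the quartics are squarefree. A squarefree quartic comes from only finitely many points of $\A^4$, because the roots of $\ell$ and $\ell_1$ are the fixed points of an involution which permutes its four roots. So the restriction of $\pi$ to $T''$ is a quasi-finite map of smooth varieties of the same dimension. Hence it is flat.

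The form $P_j\prod_{i\notin I}R_i$ and the parameters of $R_i$, $i\in I$, define a $K$-point of $T''\cap\pi^{-1}(Z_j)$. Let $Z_j'$ be the closure in $T'$ of a component containing this point. By flatness $Z_j'$ dominates $Z_j$ and has the same codimension. It contains the specialization of our point at $t=0$, and by the choice of $I$ all the preimages of this specialization in $T$ lie in $T_0$. As $T\to T'$ is proper, the strict transform of $Z_j'$ meets $T_0$. Its intersection with $T^\circ$ is contained in $\mathcal Y$, so by Step 2 it equals $\mathcal Y_1$. Thus $Z_1=Z_2$, the codimension is $c$, and the general type is $\lambda$.
\end{proof}

\begin{corollary}\label{anumber}
Let $r\ge1$ and $g\ge16p^4r$. The smooth hyperelliptic curves of genus $g$ and $a$-number at least $r$ form an irreducible locus in $\cH_g$ of codimension $c_r$ given by~\eqref{cr}. Its general point has $a$-number $r$.
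\end{corollary}

\begin{proof}
Let $\lambda_1\ge\ldots\ge\lambda_n\ge0$ have sum $r$ and differ by at most one. Then $|\kappa|\ge r$ if and only if $\kappa\ge\lambda$, so the locus is $\cH_g^{\ge\lambda}$. The formula~\eqref{clambda} gives $c(\lambda)=c_r$. Since $c_r\le(n+1)r\le\frac23pr$, Theorem~\ref{main} applies.
\end{proof}

The locus is defined over $\mathbb F_p$, so the Lang--Weil estimate gives the following statement.

\begin{corollary}
Fix $p$, $r\ge1$ and $g\ge16p^4r$, and let $q$ run through the powers of $p$. Among the squarefree binary forms $P$ of degree $2g+2$ over $\mathbb F_q$, the proportion for which $y^2=P$ has $a$-number $r$ is $q^{-c_r}\big(1+O(q^{-1/2})\big)$.
\end{corollary}

\begin{remark}
For $r\ge n$ we have $c_r=\binom{r+1}{2}-\binom{r-n}{2}$. So the intersection of the hyperelliptic locus with the corresponding stratum of abelian varieties has excess dimension $\binom{r-n}{2}$. The constant in the last error term depends on $g$, and we do not determine the limit $g\to\infty$ with $q$ fixed which is considered in~\cite{CEZB}.
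\end{remark}

\section{Further results in small characteristic}

For the two smallest primes the map to $\Bun$ is smooth at every point. In the case $p=3$ this agrees with the codimension $2r-1$ found in~\cite{GTW}.

\begin{proposition}\label{small}
Let $p=3$ or $p=5$, and let $g\ge2$. For every $\lambda$ the curves of type $\lambda$ form a locus in $\cH_g$ which is empty or smooth of pure codimension $c(\lambda)$, and which is dense in $\cH_g^{\ge\lambda}$.
\end{proposition}

\begin{proof}
It is enough to show that $P\mapsto B_P$ is a smooth map from $\cU$ to $\Bun$. Let $z$ be a root of $P$ and put $u=x-z$. The completion of $B_P$ at $z$ has the basis $e_j=u^{j-1/2}du$, where $0\le j\le p-1$ and $j\neq n$. A first order displacement of $z$ changes this lattice by the Lie derivative along $\partial_u$, which is linear over $k[[U]]$. It sends $e_j$ into $B_P$ for $j>0$, and it sends $e_0$ to $-\frac12U^{-1}e_{p-1}$. As in Lemma~\ref{KS}, the pairing of this deformation with $\xi\in H^0(\Sym^2B_P)$ is a non-zero multiple of $\xi(z,z)$.

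Suppose that $\xi\ne0$ annihilates all these deformations. The section $\xi(x,x)$ of $\cO(2g-2)$ vanishes at $2g+2$ points, so it is zero. Then $2\le l\le n$ in Lemma~\ref{leading}, which is impossible for $p=3$.

For $p=5$ we get $l=2$. Expand $\xi$ at a root in powers of $u$ and $u'$, using $e_0$ to trivialize $L$. The terms of degree at most $3$ have the form
$$
(u-u')^2\big(\beta_0+\beta_1(u+u')\big).
$$
The monomials $u^2$ and $u^2u'$ do not occur in $\xi$, because $e_2$ is missing from the basis. So $\beta_0=\beta_1=0$. Thus the non-zero section $W$ of $\cO(2g-6)$ has a double zero at each of the $2g+2$ roots, which is a contradiction.
\end{proof}

\begin{corollary}
Let $p=5$, $g\ge2$ and $r\ge2$. Every component of the locus of $a$-number at least $r$ in $\cH_g$ has codimension $3r-3$. In particular, a smooth hyperelliptic curve of genus $g$ in characteristic $5$ has $a$-number at most $(2g+2)/3$.
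\end{corollary}

\begin{proof}
Apply Proposition~\ref{small} to the partition from the proof of Corollary~\ref{anumber}, and use $\dim\cH_g=2g-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J.~Achter, R.~Pries, \emph{The $p$-rank strata of the moduli space of hyperelliptic curves}, Adv. Math. 227 (2011), 1846--1872.

\bibitem{CEZB} B.~Cais, J.~Ellenberg, D.~Zureick-Brown, \emph{Random Dieudonn\'e modules, random $p$-divisible groups, and random curves over finite fields}, J. Inst. Math. Jussieu 12 (2013), 651--676.

\bibitem{CPJ} K.~Cook-Powell, D.~Jensen, \emph{Components of Brill--Noether loci for curves with fixed gonality}, Michigan Math. J. 71 (2022), 19--45.

\bibitem{Ek} T.~Ekedahl, \emph{On supersingular curves and abelian varieties}, Math. Scand. 60 (1987), 151--178.

\bibitem{El} A.~Elkin, \emph{The rank of the Cartier operator on cyclic covers of the projective line}, J. Algebra 327 (2011), 1--12.

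\bibitem{Fa} G.~Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. 5 (2003), 41--68.

\bibitem{GTW} D.~Garton, J.~L.~Thunder, C.~Weir, \emph{The distribution of $a$-numbers of hyperelliptic curves in characteristic three}, arXiv:2403.00120.

\bibitem{GP} D.~Glass, R.~Pries, \emph{Hyperelliptic curves with prescribed $p$-torsion}, Manuscripta Math. 117 (2005), 299--317.

\bibitem{Ig} J.~Igusa, \emph{Class number of a definite quaternion with prime discriminant}, Proc. Nat. Acad. Sci. USA 44 (1958), 312--314.

\bibitem{La} H.~Larson, \emph{A refined Brill--Noether theory over Hurwitz spaces}, Invent. Math. 224 (2021), 767--790.

\bibitem{LLV} E.~Larson, H.~Larson, I.~Vogt, \emph{Global Brill--Noether theory over the Hurwitz space}, arXiv:2008.10765.

\bibitem{O#o} \end{thebibliography}

\end{document}
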